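# A flux proof of the Polterovich–Sodin nodal inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polterovich and Sodin bounded the average number of components of the level sets of a function on a surface in terms of the $L^2$ norms of the function and its Laplacian. We give a short proof of their theorem that uses neither curvature, nor the Hessian, nor elliptic estimates. It applies the divergence theorem to one level curve at a time and ends with the Hardy–Littlewood maximal inequality. The proof works unchanged in $L^p$. It therefore also gives their sixth-power bound on nodal extrema directly from Sogge's estimate, without the inradius theorem.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian surface, possibly with boundary and not necessarily orientable. Write $\sigma$ for area, $ds$ for arc length, $\|\cdot\|_p$ for the norm of $L^p(\sigma)$, and $p'$ for the conjugate exponent. Constants denoted $k_g$ depend only on $(M,g)$.

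Let $\mathcal F$ be the space of smooth real functions on $M$ that vanish on $\partial M$. For a regular value $c$ of $f\in\mathcal F$, let $\beta(c,f)$ be the number of components of $f^{-1}(c)$. For $u\in C(\mathbb R)$, the *generalized Banach indicatrix* is
$$
B(u,f)=\int_{\mathbb R}u(c)\,\beta(c,f)\,dc .
$$

### Known results

Kronrod [K] and Yomdin [Y] bounded such quantities by uniform norms of derivatives. The main theorem of Polterovich and Sodin [PS, Theorem 1.5] needs only $L^2$ norms:
$$
B(u,f)\le k_g\,\|u\circ f\|_2\,\bigl(\|f\|_2+\|\Delta f\|_2\bigr)
\qquad (f\in\mathcal F,\ u\in C(\mathbb R)). \tag{1}
$$

They also study the nodal extrema $m_A=\max_A|f|$, where $A$ runs over the components of $\{f\ne0\}$. Suppose that $f\in\mathcal F$, $\|f\|_2=1$ and $\|\Delta f\|_2\le\lambda$, and that $f$ has mean zero if $M$ is closed. From (1) they deduce [PS, Theorem 1.3]
$$
\sum_A m_A\le k_g\lambda,\qquad \sum_A m_A^2\le k_g\lambda . \tag{2}
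$$
For an $L^2$-normalized eigenfunction with eigenvalue $\lambda>0$ on a closed surface, they prove by a separate argument [PS, Theorem 1.6] that
$$
\sum_A m_A^6\le k_g\lambda^{3/2}. \tag{3}
$$

Their proof of (1) has four steps.

1. Lift each level curve to the unit tangent bundle, and express its length in the Sasaki metric through the Hessian of $f$.
2. Show that the lift is non-contractible, and hence no shorter than the systole. This is done separately for $S^2$, for $\mathbb{RP}^2$ and for aspherical surfaces.
3. Integrate over the levels with the co-area formula.
4. Bound the Hessian by the Laplacian, using the elliptic $W^{2,2}$ estimate up to the boundary.

Their proof of (3) combines conformal coordinates, Mangoubi's inradius theorem [M], a Green–Poisson representation, and Sogge's $L^6$ estimate [So].

I know of no simpler proof of (1) in the literature. The flat torus is treated in [PRSZ, §6.4]. In a Euclidean domain, total curvature can replace the Sasaki metric ([PS, Remark 3.5], [B, §2]), but the resulting bound still involves the Hessian. The paper [PPS] uses (1) as an input. Multiscale polynomial approximation [BPPPSS] bounds the number of nodal domains with $m_A>t$ in every dimension. For $W^{2,2}$ functions on a surface, it gives a bound of order $1/t$, which is not integrable at $0$. Poliquin [P] extended (3) to all dimensions using Green's function estimates and Sogge's bounds.

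### What is new

Let $D(x,r)$ be the open ball for the Riemannian distance in $M$. For a bounded measurable function $h$, define the maximal function
$$
h^*(x)=\sup_{r>0}\frac1{r^2}\int_{D(x,r)}|h|\,d\sigma .
$$

**Theorem.** *There are constants $K$ and $C$, depending only on $(M,g)$, such that for all $f\in\mathcal F$ and $u\in C(\mathbb R)$,*
$$
B(u,f)\le K^2\int_M|u\circ f|\,(\Delta f)^*\,d\sigma , \tag{4}
$$
*and, for $1<p\le\infty$,*
$$
B(u,f)\le C\,p'\,\|u\circ f\|_{p'}\,\|\Delta f\|_p . \tag{5}
$$

The case $p=2$ gives (1), even without the term $\|f\|_2$. The contribution of this note is inequality (4) and its proof. Steps 1 and 2 above are replaced by the divergence theorem and Cauchy–Schwarz, and the only topological input is the Jordan curve theorem for smooth plane curves. Step 4 is replaced by the maximal inequality, whose short standard proof is included in the appendix.

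The use of the co-area formula, and the passage from $B$ to nodal extrema, follow [PS]. Pairing $\int|\nabla f|\,ds$ with $\int|\nabla f|^{-1}ds$ is a classical device in symmetrization; see Talenti [T]. There it is applied to a whole level set, together with the isoperimetric inequality. Here it is applied to each component, and the squared length of the component is exactly the normalizing factor in the maximal function.

## 2. Proof of the theorem

Cover $M$ by finitely many coordinate discs and, along $\partial M$, half-discs, in which Riemannian and Euclidean lengths differ by a factor of at most $2$. Choose $\delta>0$ so that every ball $D(x,\delta)$ lies in one of these convex charts, and put
$$
K=3+\operatorname{diam}(M)/\delta .
$$

Fix $f\in\mathcal F$. By Sard's theorem we need only consider regular values $c\neq0$. For such $c$, the set $f^{-1}(c)$ is a finite disjoint union of smooth simple closed curves that do not meet $\partial M$.

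**Lemma.** *Let $\gamma$ be one of these curves, and let $L$ be its length. Then for every $x\in\gamma$,*
$$
\int_\gamma|\nabla f|\,ds\le\int_{D(x,KL)}|\Delta f|\,d\sigma .
$$

*Proof.* It suffices to find a compact smooth region $\Omega\subset D(x,KL)$ such that $\gamma\subset\partial\Omega\subset f^{-1}(c)$ and the outward normal derivative $\partial_\nu f$ has constant sign on $\partial\Omega$. Indeed, $|\partial_\nu f|=|\nabla f|$ on a level curve, so the divergence theorem then gives
$$
\int_\gamma|\nabla f|\,ds\le\Bigl|\int_{\partial\Omega}\partial_\nu f\,ds\Bigr|=\Bigl|\int_\Omega\Delta f\,d\sigma\Bigr| .
$$

If $L\ge\delta$, then $D(x,KL)=M$. Take $\Omega=\{f\ge c\}$ if $c>0$, and $\Omega=\{f\le c\}$ if $c<0$. This region avoids $\partial M$, so its boundary is $f^{-1}(c)$. The gradient points inward everywhere on the boundary when $c>0$, and outward when $c<0$.

If $L<\delta$, then $\gamma\subset D(x,\delta)$ lies in a chart. Take for $\Omega$ the compact plane region bounded by $\gamma$. It lies in the convex hull of $\gamma$, hence in the chart and within Euclidean distance $L$ of $x$. The segments from $x$ to points of $\Omega$ therefore have Riemannian length at most $2L<KL$. Finally, $\partial_\nu f$ does not vanish on the connected curve $\partial\Omega=\gamma$, so it has constant sign. ∎

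*Proof of the theorem.* By Cauchy–Schwarz and the lemma, for every $x\in\gamma$,
$$
L^2\le\int_\gamma|\nabla f|\,ds\int_\gamma\frac{ds}{|\nabla f|}
\le (KL)^2\,(\Delta f)^*(x)\int_\gamma\frac{ds}{|\nabla f|}.
$$
The length cancels. Taking the infimum over $x\in\gamma$ gives
$$
1\le K^2\int_\gamma\frac{(\Delta f)^*}{|\nabla f|}\,ds .
$$
Sum this over the components of $f^{-1}(c)$, multiply by $|u(c)|$, and integrate in $c$. By the co-area formula on the open set $\{\nabla f\ne0\}$,
$$
B(u,f)\le K^2\int_{\mathbb R}\int_{f^{-1}(c)}\frac{|u\circ f|\,(\Delta f)^*}{|\nabla f|}\,ds\,dc
=K^2\int_{\{\nabla f\ne0\}}|u\circ f|\,(\Delta f)^*\,d\sigma .
$$
This proves (4). Inequality (5) follows from Hölder's inequality and the Hardy–Littlewood maximal inequality
$$
\|h^*\|_p\le k_g\,p'\,\|h\|_p\qquad(1<p\le\infty), \tag{6}
$$
applied to $h=\Delta f$. ∎

## 3. Nodal extrema

Both (2) and (3) follow from (5). In both settings $f$ has a zero, because it has mean zero or vanishes on a nonempty boundary.

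Since $M$ is connected, each nodal domain $A$ then has a zero of $f$ in its closure. So $|f|$ takes every value $t\in(0,m_A)$ on $A$, and $A$ contains a whole component of $f^{-1}(t)$ or of $f^{-1}(-t)$. Hence, for almost every $t>0$,
$$
\#\{A:m_A>t\}\le\beta(t,f)+\beta(-t,f).
$$
Multiplying by $pt^{p-1}$ and integrating gives
$$
\sum_A m_A^p\le p\,B\bigl(|t|^{p-1},f\bigr)\qquad(1\le p<\infty).
$$
Apply (5) with exponent $2$ when $p=1$, and with exponent $p$ otherwise. We obtain
$$
\sum_A m_A\le 2C\,\sigma(M)^{1/2}\|\Delta f\|_2,\qquad
\sum_A m_A^p\le C\,pp'\,\|f\|_p^{p-1}\|\Delta f\|_p\quad(1<p<\infty). \tag{7}
$$

**Proof of (2).** Use the first inequality in (7), and the second with $p=2$. ∎

**Proof of (3).** As in [PS], we use Sogge's estimate [So]: on a closed surface, if $\Delta f=-\lambda f$ with $\lambda>0$ and $\|f\|_2=1$, then $\|f\|_6\le k_g\lambda^{1/12}$. By (7) with $p=6$,
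$$
\sum_A m_A^6\le k_g\,\lambda\,\|f\|_6^6\le k_g\,\lambda^{3/2}. \qquad ∎
$$

In particular, for each $b>0$, at most $k_gb^{-6}$ nodal domains satisfy $m_A\ge b\lambda^{1/4}$. This is [PS, Corollary 1.7].

For $L^2$-normalized Dirichlet eigenfunctions on a surface with boundary, Smith and Sogge [SS] proved that $\|f\|_8\le k_g\lambda^{1/8}$. Then (7) with $p=8$ gives $\sum_A m_A^8\le k_g\lambda^2$. This bound is stated in [PS, Remark 4.1], where it relies on an extension of the inradius theorem to surfaces with boundary.

## Appendix. The maximal inequality

For completeness, here is the textbook proof of (6); see [St, Chapter I, §1]. Its only geometric input is
$$
\sigma(D(x,r))\le ar^2,\qquad a=\max\{16\pi,\ \sigma(M)/\delta^2\}.
$$
For $r\le\delta$, the ball lies in a Euclidean disc of radius $2r$ in a chart, and the area density is at most $4$. For $r>\delta$ the bound is trivial. In particular $\|h^*\|_\infty\le a\|h\|_\infty$, which is (6) for $p=\infty$.

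By Fatou's lemma $h^*$ is lower semicontinuous, so $\{h^*>t\}$ is open. Any compact subset of it is covered by finitely many balls $D_j=D(x_j,r_j)$ with $r_j^2<t^{-1}\int_{D_j}|h|\,d\sigma$. Select disjoint balls among these greedily, in order of decreasing radius. The selected balls, with radii tripled, still cover the compact set. Hence
$$
\sigma\{h^*>t\}\le 9a\,t^{-1}\|h\|_1 .
$$
Put $h_t=h\,\mathbf 1_{\{2a|h|>t\}}$. Then $h^*\le (h_t)^*+t/2$, so $\sigma\{h^*>t\}\le18a\,t^{-1}\|h_t\|_1$. For $1<p<\infty$, integrating against $pt^{p-1}dt$ gives
$$
\|h^*\|_p^p\le18ap\int_M|h|\int_0^{2a|h|}t^{p-2}\,dt\,d\sigma=9p'(2a)^p\|h\|_p^p .
$$
Thus $\|h^*\|_p\le18a\,p'\|h\|_p$, and (5) holds with $C=18aK^2$. ∎

## References

[B] N. Blaier, *A characterization of the disc through a hessian equality*, arXiv:0906.1378.

[BPPPSS] L. Buhovsky, J. Payette, I. Polterovich, L. Polterovich, E. Shelukhin and V. Stojisavljević, *Coarse nodal count and topological persistence*, arXiv:2206.06347.

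[K] A. S. Kronrod, *On functions of two variables*, Uspekhi Mat. Nauk 5 (1950), 24–134.

[M] D. Mangoubi, *On the inner radius of a nodal domain*, Canad. Math. Bull. 51 (2008), 249–260.

[P] G. Poliquin, *Superlevel sets and nodal extrema of Laplace–Beltrami eigenfunctions*, J. Spectr. Theory 7 (2017), 111–136.

[PPS] I. Polterovich, L. Polterovich and V. Stojisavljević, *Persistence barcodes and Laplace eigenfunctions on surfaces*, arXiv:1711.07577.

[PRSZ] L. Polterovich, D. Rosen, K. Samvelyan and J. Zhang, *Topological Persistence in Geometry and Analysis*, arXiv:1904.04044.

[PS] L. Polterovich and M. Sodin, *Nodal inequalities on surfaces*, Math. Proc. Cambridge Philos. Soc. 143 (2007), 459–467; arXiv:math/0604493.

[SS] H. F. Smith and C. D. Sogge, *On the $L^p$ norm of spectral clusters for compact manifolds with boundary*, Acta Math. 198 (2007), 107–153.

[So] C. D. Sogge, *Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds*, J. Funct. Anal. 77 (1988), 123–138.

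[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[T] G. Talenti, *Elliptic equations and rearrangements*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697–718.

[Y] Y. Yomdin, *Global bounds for the Betti numbers of regular fibers of differentiable mappings*, Topology 24 (1985), 145–152.
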